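\documentclass[letterpaper,12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage{thmtools,thm-restate}
\usepackage{booktabs}

\let\le\leqslant
\let\ge\geqslant
\let\epsi\varepsilon
\let\phi\varphi

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Online Coloring of Intervals and Chordal Graphs\\ with Constant Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When colors are irrevocable, the optimal competitive ratio of online coloring is $3$
for interval graphs and $\Theta(\log n)$ for chordal graphs, and no restriction on the
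lengths of intervals brings it below $3/2$.
We prove that a constant number of color changes per vertex removes all these barriers.
For every $\epsi>0$ we give a randomized online algorithm that keeps any chordal graph
colored with at most $(1+\epsi)\omega+1$ colors, and makes $O_\epsi(n)$ recolorings in
expectation over $n$ insertions. The constant does not depend on the clique number
$\omega$, and the algorithm needs no representation of the graph.
The previous trade-off, for interval graphs, was $2\omega$ colors with $O(n\log n)$
recolorings.
For intervals with lengths in $[1,\sigma]$ we obtain a constant bound for every single
update, even when deletions are allowed.
The algorithm keeps its coloring uniformly random. The core of the analysis is a bound
on the number of places from which an adversary can ever influence a given vertex.
\end{abstract}

\maketitle

\section{Introduction}

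An \emph{online coloring} algorithm learns a graph one vertex at a time and must keep
it properly colored. In the classical model a color, once assigned, stays forever.
The algorithm is judged by its \emph{competitive ratio}, which compares the number of
colors it uses with the chromatic number. For interval graphs, and more generally for
chordal graphs, the chromatic number equals the clique number $\omega$.

Irrevocability is expensive even for these graphs. Kierstead and Trotter~\cite{KT}
proved that interval graphs can be colored online with $3\omega-2$ colors, and not with
fewer. For $n$-vertex chordal graphs the optimal ratio is $\Theta(\log n)$, with or
without randomization~\cite{Irani,AS}.

With scheduling applications in mind, Chybowska-Sok\'o\l{}, Gutowski,
Junosza-Szaniawski, Mikos and Polak~\cite{Short} asked whether the problem becomes
easier when all intervals have lengths in $[1,\sigma]$. They found a
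$(1+\sigma)$-competitive algorithm, but also lower bounds that approach $5/2$ as
$\sigma$ grows. If the algorithm sees only the graph, the lower bounds approach
$3$~\cite{Curbelo}. Even unit intervals force the ratio $3/2$~\cite{EL}.
Thus no assumption on lengths makes near-optimal online coloring possible.
We keep the input unrestricted and relax the other side of the problem: a job may be
moved to another machine, provided that this happens rarely.

\begin{definition}
In \emph{online coloring with recourse}, the vertices $v_1,\ldots,v_n$ of a graph $G$
are revealed one by one, each with its edges to the vertices revealed before.
After step $t$ the algorithm outputs a proper coloring $\phi_t$ of
$G_t=G[\{v_1,\ldots,v_t\}]$. A \emph{recoloring} is a pair $(i,t)$ with $i<t$ and
$\phi_t(v_i)\ne\phi_{t-1}(v_i)$. The algorithm has \emph{amortized recourse} $r$ if on
every input the expected number of recolorings is at most $rn$.
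\end{definition}

Our algorithms are randomized, and the input is fixed in advance, i.e.~the adversary is
oblivious. All bounds on the number of colors hold with certainty.

Bosek, Disser, Feldmann, Pawlewicz and Zych-Pawlewicz~\cite{BDFPZ} showed that
$2\omega$ colors suffice for interval graphs with amortized recourse $O(\log n)$.
This leaves two natural questions.

\begin{question}\label{que:constant}
What competitive ratio can be achieved with constant amortized recourse?
\end{question}

\begin{question}\label{que:short}
What does the algorithm then gain from the intervals being short?
\end{question}

\subsection{Our Results}

\subsubsection*{Constant Recourse.}
The answer to Question~\ref{que:constant} is that any ratio greater than $1$ can be
achieved, and on all chordal graphs.

\begin{restatable}{theorem}{MainThm}\label{thm:main}
For every $\epsi\in(0,1]$ there is a randomized online algorithm that, on every chordal
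graph, uses at most $(1+\epsi)\,\omega(G_t)+1$ colors after each step $t$, and has
amortized recourse at most
\[
C(\epsi)=\exp\big(O(\epsi^{-3}\log^2(2/\epsi))\big).
\]
The algorithm is given only the graph, and knows neither $n$ nor $\omega$ in advance.
If the input consists of intervals, a variant of the algorithm runs in polynomial time
and recolors each individual interval at most $C(\epsi)$ times in expectation.
\end{restatable}

For example, forests can be kept $3$-colored with constant amortized recourse, while
without recourse they require $\Theta(\log n)$ colors. More generally, one spare color
suffices for chordal graphs of any bounded clique number.

That one spare color is needed. Start with $2^j$ disjoint edges, and in each of $j$
rounds join the current paths in pairs, through one or two new vertices as decided by a
fair coin. If only two colors are allowed, each join forces with probability $1/2$ the
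recoloring of one of the two paths. Hence the amortized recourse is $\Omega(\log n)$;
compare~\cite{BDFPZ,KNNP}.

\subsubsection*{Short Intervals.}
By Theorem~\ref{thm:main}, a bound on the lengths is not needed for a good ratio.
Regarding Question~\ref{que:short}, such a bound lets us control every single update and
handle deletions.

\begin{restatable}{theorem}{ShortThm}\label{thm:short}
Let $k\ge1$, $\sigma\ge1$ and $\epsi\in(0,1]$. Suppose that vertices are inserted and
deleted so that the graph is always an intersection graph of intervals with lengths in
$[1,\sigma]$, with clique number at most $k$. There is a randomized algorithm, given
only $k$, $\epsi$ and the graph, that uses $\lceil(1+\epsi)k\rceil$ colors and makes
$O(\sigma^2\epsi^{-3}\log(2/\epsi))$ recolorings in expectation in each update.
\end{restatable}

\subsubsection*{Polynomial Dependence on $1/\epsi$.}
The constant $C(\epsi)$ is large. For intervals, a different method replaces it by a
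polynomial in $1/\epsi$, at the price of a polylogarithmic factor.

\begin{restatable}{theorem}{PolyThm}\label{thm:poly}
For every $k\ge1$ and $\epsi\in[0,1]$ there is a randomized online algorithm that colors
any sequence of $n$ intervals with clique number at most $k$ using at most $(1+\epsi)k$
colors, and has amortized recourse $O(\min\{k,\epsi^{-2}\log n\}\cdot\log^4n)$.
\end{restatable}

The algorithms of Theorems~\ref{thm:short} and~\ref{thm:poly}, and the
representation-free algorithm of Theorem~\ref{thm:main}, are not claimed to run in
polynomial time.

\subsection{Related Work}

Barba et al.~\cite{Barba} and Solomon and Wein~\cite{SW} studied trade-offs between
colors and recolorings in general graphs. The former paper also shows that, with
deletions, keeping a bipartite graph colored with a constant number of colors requires
polynomial recourse. Under insertions, a bipartite graph can be kept $2$-colored with
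amortized recourse $\Theta(\log n)$~\cite{KNNP}.

The closest work to ours is~\cite{BDFPZ}. Besides the $2k$-coloring mentioned above, it
maintains a $k$-coloring of a $k$-colorable interval graph with amortized recourse
$O(k\cdot k!\sqrt n)$, and proves a lower bound of $\Omega(k)$ for $k=O(\sqrt n)$.
For unit intervals it maintains a $(k+1)$-coloring with $O(k^2)$ recolorings per update,
and Bosek and Zych-Pawlewicz~\cite{BZ} maintain a $k$-coloring under insertions with
amortized recourse $O(k^7\log n)$. These algorithms are deterministic, unlike ours.

Keeping a coloring uniformly distributed is a known idea. Kaplan, Naori and
Sadeh~\cite{KNS} use it for edge colorings of forests. That a few spare colors make
interval coloring a local problem is also known from distributed
computing~\cite{HK}. The proof of Theorem~\ref{thm:poly} uses the method of experts with
switching costs~\cite{BB,GVW}, and partial rebuilding as in scapegoat trees~\cite{GR}.
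The new ingredient behind Theorem~\ref{thm:main} is the analysis in
Section~\ref{sec:recourse}.

\section{Algorithm}\label{sec:algorithm}

We first assume that a bound on the clique number and an elimination order are known,
and remove both assumptions at the end of the section.
Fix integers $k,s\ge1$, and let
\[
N=k+s,\qquad R=N/s.
\]
Until further notice all graphs have clique number at most $k$.
We write $\mu_H$ for the uniform distribution on the proper colorings of $H$ with colors
$1,\ldots,N$. Given a coloring, an \emph{$\{a,b\}$-component} is a connected component
of the subgraph induced by the vertices of colors $a$ and $b$.

Given a linear order $\prec$ on the vertices, we divide the neighbors of each vertex
into \emph{lower} and \emph{higher} ones. The order is \emph{simplicial} if the lower
neighbors of every vertex form a clique. Every chordal graph has a simplicial
order~\cite{FG}. For intervals, the order of left endpoints is simplicial.
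Note that $\prec$ is unrelated to the order of arrival. We use three standard facts.

\begin{observation}\label{obs:basic}
Let $\prec$ be a simplicial order of $H$.
\begin{enumerate}
\item Color the vertices in the order $\prec$, each with a uniformly random color absent
from its lower neighbors. The result has distribution $\mu_H$. If a set $W$ contains all
lower neighbors of its members, the restriction to $W$ has distribution $\mu_{H[W]}$.
\item Every path from a vertex $x$ to a vertex smaller than $x$ contains a lower neighbor
of $x$.
\item In a connected induced subgraph, every vertex is joined to the smallest vertex by a
decreasing path.
\end{enumerate}
\end{observation}

\begin{proof}
For (1), the number of colors available to a vertex does not depend on the previous
choices, and the choices on $W$ depend only on $W$.
Next, no inner vertex of an induced path is greater than both its neighbors on the path,
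since these would be adjacent. This gives (3). For (2), stop the path at its first
vertex smaller than $x$, and shorten it to an induced path. That path has no inner
vertex, because its greatest vertex would be an inner one.
\end{proof}

Let $\prec$ be a simplicial order of the final graph $G$, and let $\phi$ be the current
coloring. To insert a vertex $v$ we do the following.
\begin{enumerate}
\item Add $v$ with the edges to its lower neighbors, and give it a uniformly random color
absent from them.
\item For each higher neighbor $x$ of $v$, in increasing order, perform a
\emph{link at $x$}:
\begin{itemize}
\item Let $H$ be the current graph, and $C$ the set of lower neighbors of $x$ in $H$.
\item If $\phi(x)=\phi(v)=a$, pick a uniformly random color $b\notin\phi(C)\cup\{a\}$, and
swap $a$ and $b$ on the $\{a,b\}$-component of $x$ in $H$.
\item Add the edge $vx$.
\end{itemize}
\end{enumerate}

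We call the graphs that occur during this process \emph{intermediate}. They do not
depend on the random choices. The order $\prec$ is simplicial for each of them. Indeed,
only edges from $v$ to its higher neighbors can be missing. If $v$ and $x'$ are both
lower neighbors of $y$, then the edge $vy$ has been added, and hence so has $vx'$.
Similarly, $C\cup\{v\}$ is a clique in $H$ during a link at $x$. We put
\[
f=N-|C|\ \ge\ s+2 .
\]
The swapped colors do not appear on $C$. By Observation~\ref{obs:basic}(2), the swapped
component therefore has $x$ as its smallest vertex, and does not contain $v$.

\begin{lemma}\label{lem:uniform}
At all times the coloring of the current intermediate graph is uniformly distributed.
\end{lemma}

\begin{proof}
In step (1) the number of available colors does not depend on $\phi$, so uniformity is
preserved. Consider a link at $x$, and a proper coloring $\psi$ of $H+vx$ with
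$\psi(v)=a$ and $\psi(x)=b$. Neither $a$ nor $b$ appears on $C$. The link produces
$\psi$ from exactly two colorings of $H$. One is $\psi$ itself, with probability $1$.
The other is $\psi$ with $a$ and $b$ swapped on the $\{a,b\}$-component of $x$, with
probability $1/(f-1)$. So all colorings $\psi$ are equally likely.
\end{proof}

For an intermediate graph $H$ and $\phi\sim\mu_H$ define
\[
q_H(u,x)=\Pr\big[\,x\text{ is the smallest vertex of the $\{1,2\}$-component of }u
\ \big|\ \phi(u)=1\,\big].
\]
We set $q_H(u,x)=0$ if $u$ or $x$ is not in $H$.

\begin{lemma}\label{lem:link}
A link at $x$ recolors a vertex $u$ with probability
$\dfrac{N-1}{f(f-1)}\,q_H(u,x)$.
\end{lemma}

\begin{proof}
Let $D$ be the component of $H-C$ containing $x$. By Observation~\ref{obs:basic}(2),
$v\notin D$. Condition on the colors of $C\cup D$. Permuting the $f$ colors absent from
$C$, on the vertices outside $D$ only, preserves the conditional distribution. As $v$ is
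adjacent to all of $C$, its color is uniform among these $f$ colors. Hence a swap takes
place with conditional probability $1/f$, and each of the $f-1$ admissible colors $b$ is
then equally likely.

The color $b$ is admissible and its swap recolors $u$ if and only if $u$ lies in a
$\{\phi(x),b\}$-component whose smallest vertex is $x$. This event is determined by the
colors of $C\cup D$. So the probability in question is $1/(f(f-1))$ times the expected
number of pairs $\{a,b\}$ such that $u$ lies in an $\{a,b\}$-component with smallest
vertex $x$. Exactly $N-1$ pairs contain $\phi(u)$, and by symmetry the expectation is
$(N-1)q_H(u,x)$.
\end{proof}

The following lemma is the heart of the paper. We prove it in
Section~\ref{sec:recourse}.

\begin{restatable}{lemma}{KeyLemma}\label{lem:key}
There is a function $Q(R)=\exp(O(R^3\log^2(2R)))$ such that for every vertex $u$ of $G$
\[
\sum_{x\in V(G)}\ \max_H\ q_H(u,x)\ \le\ Q(R),
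\]
where the maximum is over all intermediate graphs.
\end{restatable}

\begin{corollary}\label{cor:vertex}
Over all insertions, each vertex is recolored at most $R\,Q(R)$ times in expectation.
\end{corollary}

\begin{proof}
Each link at $x$ gives $x$ a new lower neighbor, so different links at $x$ have different
values of $f$. The sum of $1/(f(f-1))$ over these links is thus at most
$\sum_{f\ge s+2}1/(f(f-1))=1/(s+1)$. Now apply Lemmas~\ref{lem:link} and~\ref{lem:key},
and note that $(N-1)/(s+1)\le R$.
\end{proof}

\MainThm*

\begin{proof}
\emph{Removing the order.}
For graphs $H$ and $H'$, let $d(H,H')$ be the minimum, over all couplings of $\mu_H$ and
$\mu_{H'}$, of the expected number of common vertices that get different colors.
By Lemma~\ref{lem:uniform}, the insertion procedure defines a coupling of
$\mu_{G_{t-1}}$ and $\mu_{G_t}$. Hence Corollary~\ref{cor:vertex} gives
\begin{equation}\label{eq:transport}
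\sum_t d(G_{t-1},G_t)\ \le\ n\,R\,Q(R).
\end{equation}
The left-hand side does not involve $\prec$. In step $t$ the algorithm computes an
optimal coupling of $\mu_{G_{t-1}}$ and $\mu_{G_t}$, which is a finite linear program
depending only on the two graphs. It then samples $\phi_t$ from this coupling,
conditioned on $\phi_{t-1}$. By induction $\phi_t\sim\mu_{G_t}$, and the expected number
of recolorings equals the left-hand side of~\eqref{eq:transport}.
If the input consists of intervals, the order of left endpoints is available online, and
we use the insertion procedure itself.

\emph{Removing the bound $k$.}
Let $\delta=\epsi/5$, and let $L$ be the least integer with
$(1+\delta)^{L-1}\ge\delta^{-2}$. \emph{Phase} $j\ge0$ consists of the steps $t$ with
$(1+\delta)^{j-1}<\omega(G_t)\le(1+\delta)^j$. In phase $j$, the vertices that arrived
in phases $i\le j-L$ are \emph{retired}, and the others are \emph{current}.

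When the vertices of phase $i$ retire, we color them once and for all from a private
palette of $\lfloor(1+\delta)^i\rfloor$ colors. In phase $j$ we run the above algorithm
on the current vertices, with $k=\lfloor(1+\delta)^j\rfloor$ and
$s=\lceil\delta k\rceil$, starting from a fresh uniformly random coloring.
Then $R\le1+1/\delta$. The number of colors in use is at most
\[
(1+\delta)^{j+1}+1+\frac{(1+\delta)^{j-L+1}}{\delta}
\ \le\ (1+2\delta)(1+\delta)^j+1\ \le\ (1+\epsi)\,\omega(G_t)+1 .
\]
A vertex is current in at most $L$ phases. Each phase costs at most $1+R\,Q(R)$
recolorings per current vertex, and retirement costs one more. This is an average over
the vertices in general, and a bound for each vertex in the case of intervals.
Since $L=O(\delta^{-1}\log(1/\delta))$, the theorem follows.
\end{proof}

\section{Bounding the Recourse}\label{sec:recourse}

\subsection{Technical Overview}

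For a single graph $H$ the numbers $q_H(u,x)$ sum to $1$. The difficulty in
Lemma~\ref{lem:key} is the maximum. Between two links the adversary reshapes the graph,
and can steer the component of $u$ towards the place where the next link will happen.

The vertices reachable from $u$ by decreasing paths induce an interval graph, so it is
enough to treat intervals. There we first show that a two-colored component is unlikely
to be long (Lemma~\ref{lem:decay}). This alone does not suffice, since with nested
intervals the number of places within $d$ steps of $u$ can grow exponentially in $d$.

However, nesting uses up the clique number. We cut the line into segments, each covered
by a small fixed fraction of $k$ intervals. Inside a segment we apply induction on the
clique number, and the depth of this induction depends only on $R$. A component either
passes the segments one by one, which it cannot do for long, or jumps ahead along a long
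interval. Long intervals are so few that these jumps have total weight at most $1/2$,
even if the adversary chooses a different graph for each of them
(Lemma~\ref{lem:sum}).

\subsection{Preliminaries}

Consider a finite family of closed intervals with distinct endpoints, with no point in
more than $k$ intervals. We think of the line as time. An interval $[l,r]$ is
\emph{active} at time $t$ if $l\le t<r$. A color is \emph{free} if no active interval
has it. At least $s$ colors are free at all times.

The \emph{sweep} moves from left to right and gives each interval, when it starts, a
uniformly random free color. By Observation~\ref{obs:basic}(1) it generates a uniformly
random proper coloring. Its future depends on the past only through the colors of the
active intervals, which we call the \emph{state}.

The colors $1$ and $2$, and the intervals having these colors, are called \emph{marked}.
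Given the past, an interval that has not started yet becomes marked with probability at
most $2/s$.

\begin{definition}
Start the sweep at time $p$, from a state with at least one marked interval.
The \emph{run} ends at the first later time when both marked colors are free, and it is
\emph{alive} before that time. The interval whose right endpoint ends the run is its
\emph{last} interval.
\end{definition}

\subsection{Runs Are Short}

\begin{lemma}\label{lem:decay}
Let $p\le t_0<t_1<\cdots<t_d$, and start from a state at time $p$ in which all marked
intervals end by time $t_0$. Let $E$ be the event that the run is alive at $t_d$ and,
for each $e<d$, all marked intervals active at $t_e$ end by time $t_{e+1}$. Then
\[
\Pr[E]\ \le\ R\exp\big(-d/(32R^2)\big).
\]
\end{lemma}

\begin{proof}
Fix a partition of the intervals into $N$ \emph{tracks}, each a possibly empty set of
pairwise disjoint intervals. A track is \emph{busy} if it contains an active interval,
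and \emph{idle} otherwise. Let $F$ be the current set of idle tracks, so $|F|\ge s$.

We implement the sweep by keeping a bijection between colors and tracks. A busy track
carries the color of its active interval. At time $p$, and at every right endpoint, the
free colors are redistributed over the idle tracks uniformly at random. A starting
interval takes the color on its track. Given the colors of the intervals so far, the
free colors are always in uniformly random positions on $F$, so this is indeed the
sweep.

At any time, let $A(i,j)$ be the probability that colors $1$ and $2$ are on tracks $i$
and $j$, respectively, and no condition in the definition of $E$ has failed so far.
The $N\times N$ matrix $A$ changes in two ways.
\begin{itemize}
\item At a right endpoint a track joins $F$, and the entries in $F\times F$ become $0$.
In the column of each busy track, the entries indexed by $F$ are replaced by their mean.
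The same happens in the row of each busy track.
\item At time $t_e$, $e<d$, we erase the rows and columns of the tracks whose active
intervals end after $t_{e+1}$.
\end{itemize}
Thus $A$ always vanishes on $F\times F$, and the column and the row of a busy track are
constant on $F$. Let $\|A\|^2$ be the sum of the squares of the entries. Neither
operation increases it.

\emph{The initial norm.}
At time $t_0$ every entry is at most $s^{-2}$. Indeed, if $A(i,j)>0$, then at most one of
the two tracks is idle, and the active interval of a busy one has started after time
$p$. Reveal the colors of the intervals in the order of the sweep, and finally the color
on the idle track, if there is one. Each of the two relevant draws is uniform over at
least $s$ colors, given the earlier draws. As the entries sum to at most $1$, we get
$\|A\|\le1/s$ at time $t_0$.

\emph{One window.}
Let $A_0$ be the matrix at time $t_e$, after the erasure. We show that by time $t_{e+1}$
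the value $\|A\|^2$ drops by at least $\|A_0\|^2/(16R^2)$. Let $T_i$ be the first time,
from $t_e$ on, when track $i$ is idle. If $A_0(i,j)>0$, then $T_i\ne T_j$, and both are
at most $t_{e+1}$.

Fix a track $j$ with $t_e<T_j\le t_{e+1}$, and follow column $j$ from time $t_e$ until
$T_j$. Let $\alpha$ be its common value on $F$. When a track with entry $\gamma$ joins a
set $F$ of size $m\ge s$, the value $\alpha$ changes by $(\gamma-\alpha)/(m+1)$, and the
sum of squares of the column drops by
\[
\frac{m}{m+1}(\gamma-\alpha)^2\ \ge\ \frac12(\gamma-\alpha)^2 .
\]
At time $T_j$ the entries of the column indexed by $F$ become $0$. This is a drop of at
least $s\alpha_{\rm end}^2$, where $\alpha_{\rm end}$ is the final value of $\alpha$.
Let $D_j$ be the sum of all these drops.

Consider the period from a moment when $\alpha$ takes its maximum value $\alpha_{\max}$
until $T_j$. A track that has belonged to $F$ during this period has an entry equal to
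some value that $\alpha$ took during this period. Hence $\alpha$ can fall below its
minimum so far only when a track joins $F$ for the first time in the period, and then by
at most $|\gamma-\alpha|/s$. There are at most $N$ such events. By the Cauchy--Schwarz
inequality,
\[
\alpha_{\max}\ \le\ \alpha_{\rm end}+\frac{\sqrt{2ND_j}}{s}
\ \le\ \sqrt{\frac{D_j}{s}}+\frac{\sqrt{2ND_j}}{s},
\qquad\text{so}\qquad
\alpha_{\max}^2\le\frac{6ND_j}{s^2}.
\]
If $T_i<T_j$, then $A_0(i,j)$ is either the initial value of $\alpha$, or the entry
$\gamma$ with which $i$ joins $F$ at time $T_i$. In the latter case
$\gamma^2\le2\alpha_{\max}^2+2(\gamma-\alpha)^2$. Therefore
\[
\sum_{i:\ T_i<T_j}A_0(i,j)^2\ \le\ 2N\alpha_{\max}^2+4D_j\ \le\ 16R^2D_j .
\]
The same argument for rows covers the entries with $T_j<T_i$. At each right endpoint,
the drops counted for different rows and columns concern disjoint sets of entries.
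Together they are thus at most the drop of $\|A\|^2$, which proves the claim.

Finally, $\Pr[E]$ is the sum of the entries at time $t_d$, which is at most
\[
N\|A\|\ \le\ \frac Ns\Big(1-\frac1{16R^2}\Big)^{d/2}.\qedhere
\]
\end{proof}

For the rest of the paper let
\[
a_d=\min\big\{1,\ R\exp(-d/(32R^2))\big\},\qquad
\Lambda=1+\sum_{d\ge0}a_d=O(R^2\log(2R)).
\]

\subsection{Where a Run Can End}

Fix a family $\mathcal G$ of intervals as above. A \emph{trimming} of $\mathcal G$ is
obtained by deleting some intervals and moving some left endpoints to the right, keeping
all endpoints distinct. Right endpoints never move, and we identify each remaining
interval with its original.

For $y,x\in\mathcal G$, let $g(y,x)$ be the supremum of the probability that $x$ is the
last interval of the run. The supremum is over all trimmings, all starting times, and
all starting states in which $y$ is the marked interval that ends last.
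Clearly $g(y,x)=0$ if $x$ ends before $y$.

\begin{lemma}\label{lem:sum}
For every $y\in\mathcal G$ we have
$\sum_{x\in\mathcal G}g(y,x)\le(3+4R\Lambda)^{4R\Lambda+1}$.
\end{lemma}

\begin{proof}
A \emph{block} is a set of intervals of $\mathcal G$ that are consecutive in the order of
right endpoints. Its \emph{depth} is the largest number of its members with a common
point. For a nonempty block $B$ let
\[
M(B)=\max_{y\in B}\sum_{x\in B}g(y,x).
\]
Let $M_m$ be the maximum of $M(B)$ over the blocks of depth at most $m$, with $M_m=0$ for
$m\le0$. Put $h=\lfloor s/(4\Lambda)\rfloor$. We prove that for $1\le m\le k$
\begin{equation}\label{eq:recursion}
M_m+1\ \le\ (3+4R\Lambda)\,(M_{m-h-1}+1).
\end{equation}
The lemma follows, because $\lceil k/(h+1)\rceil\le4R\Lambda+1$.
Fix a block $B$ of depth at most $m$, and let $M'=M_{m-h-1}+1$.

\emph{Segments.}
We choose points $c_1<c_2<\cdots$ among the right endpoints of $B$. The point $c_1$ is the
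first of them. The point $c_{j+1}$ is the first one after $c_j$ such that at most $h$
members of $B$ contain $c_j$ and end after $c_{j+1}$. We call these members
\emph{long at $j$}. The sequence stops at the last right endpoint of $B$.
The \emph{segment} $S_j$ consists of the members ending in $(c_j,c_{j+1}]$, and $S_0$
consists of the member ending at $c_1$.

If $|S_j|\ge2$, then by the minimality of $c_{j+1}$ at least $h+1$ members of $B$ contain
the whole of $[c_j,c_{j+1}]$. Hence $S_j$ without its last member is a block of depth at
most $m-h-1$. Since $g\le1$, we get $M(S_j)\le M'$ for every $j$.

\emph{Reaching a point $c_j$.}
Let $y\in S_i$. Fix a trimming, a starting time $p$, and a state as in the definition of
$g(y,\cdot)$. For $j>i$, let $E_j$ be the event that the run is alive at $c_j$ and,
whenever $i<e<j$, all marked intervals active at $c_e$ end by time $c_{e+1}$.
Lemma~\ref{lem:decay} gives $\Pr[E_{i+1+d}]\le a_d$.

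For $z\in B$, let $E_{j,z}$ be the event that $E_j$ holds and $z$ ends last among the
marked intervals active at $c_j$. Put $b_{i+1}=1$ and $b_{i+2+d}=a_d$ for $d\ge0$, so
that $\sum_jb_j\le\Lambda$. We claim that
\[
\Pr[E_{j,z}]\le 2b_j/s .
\]
If $j=i+1$, the event requires that $z$ is marked and ends after $y$. So $z$ must start
after time $p$, and the probability is at most $2/s$. If $j>i+1$, the event implies
$E_{j-1}$. It also requires that $z$ starts after $c_{j-1}$, since otherwise $z$ would
violate $E_j$. As $E_{j-1}$ is determined at time $c_{j-1}$, the probability is at most
$\Pr[E_{j-1}]\cdot2/s$.

\emph{The recursion.}
Suppose that the last interval of the run is $x\in B\setminus S_i$. Then $E_{i+1}$ holds.
Let $j$ be the largest index for which $E_j$ holds, and let $z$ be the marked interval
active at $c_j$ that ends last. It ends after $c_j$ and no later than $x$, so $z\in B$.
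Either $z$ is long at $j$, or $z\in S_j$. In the second case the failure of $E_{j+1}$
means that the run ends by time $c_{j+1}$, so $x\in S_j$ too.

The event $E_{j,z}$ is determined at time $c_j$. Conditioned on it, $x$ is the last
interval with probability at most $g(z,x)$. Consequently, for $x\in B\setminus S_i$,
\[
g(y,x)\ \le\ \sum_{j>i}\frac{2b_j}{s}
\Bigg(\sum_{z\text{ long at }j}g(z,x)
+\mathbf 1_{x\in S_j}\sum_{z\in S_j,\ c_j\in z}g(z,x)\Bigg).
\]
We could pass to the supremum on the left because the right-hand side is defined in terms
of $\mathcal G$ alone. The two inner sums have at most $h$ and at most $m$ terms,
respectively. Summing over $x$, and adding at most $M'$ for the terms with $x\in S_i$, we
obtain
\[
M(B)\ \le\ M'+\frac{2\Lambda}{s}\big(h\,M(B)+m\,M'\big)
\ \le\ \frac12M(B)+(1+2R\Lambda)M'.
\]
Since $M(B)$ is finite, $M(B)\le(2+4R\Lambda)M'$, which implies~\eqref{eq:recursion}.
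\end{proof}

\subsection{From Intervals to Chordal Graphs}

\KeyLemma*

\begin{proof}
Let $w_0=u$, and let $w_{i+1}$ be the greatest lower neighbor of $w_i$ in $G$, as long as
there is one. Let $W=\{w_0,w_1,\ldots\}$. Every other lower neighbor of $w_i$ is a lower
neighbor of $w_{i+1}$. By induction, every lower neighbor of $w_i$ is some $w_j$ with
$j>i$, and this $w_j$ is adjacent to all of $w_i,\ldots,w_{j-1}$.

Let $i_0=0$, and for $j\ge1$ let $i_j$ be the least index of a neighbor of $w_j$ in $W$.
Then $G[W]$ is the intersection graph of the family $\mathcal G$ of intervals
\[
I_j=\Big[\,i_j-\frac1{j+2},\ j\,\Big].
\]
All their endpoints are distinct, and $I_0$ starts first.

Let $H$ be an intermediate graph containing $u$, and let $H'$ be its subgraph induced by
the vertices in $W$. Then $H'$ is represented by a trimming of $\mathcal G$. We delete
the vertices that have not arrived yet. If the vertex being inserted is $w_j$, it has so
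far been linked to its higher neighbors up to some point in the order $\prec$, that is,
to those $w_i$ whose index is at least some threshold. So it suffices to move the left
endpoint of $I_j$ to the right by an integer.

By Observation~\ref{obs:basic}(1), $\mu_H$ restricts to $\mu_{H'}$. By
Observation~\ref{obs:basic}(3), the $\{1,2\}$-component of $u$ has the same smallest
vertex in $H$ as in $H'$. Conditioned on $\phi(u)=1$, the coloring of $H'$ is generated
by the sweep started at the left endpoint of $I_0$, with $I_0$ colored $1$. The smallest
vertex of the component is the one with the largest index, which is the last interval of
the run.

Hence $q_H(u,w_j)\le g(I_0,I_j)$, and $q_H(u,x)=0$ for $x\notin W$. By
Lemma~\ref{lem:sum} we may take
$Q(R)=(3+4R\Lambda)^{4R\Lambda+1}=\exp(O(R^3\log^2(2R)))$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Short Intervals}

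\ShortThm*

\begin{proof}
Let $s=\lceil\epsi k\rceil$, so $R\le1+1/\epsi$. The algorithm keeps the coloring
uniform, using an optimal coupling in each update. The distance $d$ is symmetric, so it
suffices to bound $d(G-v,G)$ for a graph $G$ of the given class. Fix a representation of
$G$. After enlarging the intervals slightly, and replacing $\sigma$ by $\sigma+1$, we may
assume that all endpoints are distinct. Consider the insertion procedure for the order
of left endpoints.

Every higher neighbor of $v=[l,r]$ contains one of the points
$l+1,\ldots,l+\lceil\sigma\rceil$. So there are at most $\lceil\sigma\rceil k$ links.
As in Lemma~\ref{lem:link}, each of them makes a swap with probability $1/f\le1/s$.

During a link at $x$, the graph $H$ is represented by cutting $v$ just before the left
endpoint $p$ of $x$. Condition on the colors of the intervals that start by time $p$,
and on the two swapped colors, which we take as the marked ones. The other intervals are
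colored by the sweep, and the swapped component consists of the marked intervals of the
run started at $p$.

Apply Lemma~\ref{lem:decay} with $t_d=p+(d+1)\sigma$. The conditions on the endpoints
hold automatically, so the run is alive at $t_d$ with probability at most $a_d$.
Its expected duration is therefore at most $\sigma\Lambda$. Intervals of one color are
disjoint and have length at least $1$, so the expected size of the component is at most
$2\sigma\Lambda$. In total,
\[
d(G-v,G)\ \le\ \lceil\sigma\rceil\cdot\frac ks\cdot2\sigma\Lambda
\ =\ O(\sigma^2R^3\log(2R)).\qedhere
\]
\end{proof}

\section{Polynomial Dependence on \texorpdfstring{$1/\epsi$}{1/epsilon}}

In this section we assume that $n$ is known. Otherwise we restart whenever the number of
intervals doubles, which changes the bounds by a constant factor. We also assume
$2\le k\le n$, since otherwise no recoloring is needed.

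\begin{lemma}\label{lem:exact}
Intervals with clique number at most $k$ can be kept $k$-colored with amortized recourse
$O(k\log k\log^3n)$.
\end{lemma}

\begin{proof}
\emph{Cells.}
We maintain a binary tree of \emph{cells}, which depends only on the input. A cell $z$ has
an open \emph{range} $J(z)$, equal to the whole line for the root. The intervals contained
in $J(z)$ are \emph{inner}, and $m(z)$ is their number when $z$ is created.
If $m(z)>0$, we choose a \emph{cut} $c(z)\in J(z)$ with at most $m(z)/2$ inner intervals
entirely on each side, and create two children for the two parts of
$J(z)\setminus\{c(z)\}$. When the number of inner intervals exceeds $5m(z)/4$, we discard
$z$ with its descendants and create a new cell with the same range. If several cells
qualify at once, we do this for the topmost one.

Every child $z'$ of $z$ has $m(z')\le3m(z)/4$, so the tree has at most $D=O(\log n)$
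levels. If a cell is replaced after receiving $i$ new inner intervals, its replacement
has fewer than $5i$ inner intervals. The cells created at that moment thus have total
size at most $5iD$. An arriving interval is inner for at most $D$ cells. Summing over all
cells ever created, we get
\begin{equation}\label{eq:cells}
\sum_zm(z)\le5D^2n .
\end{equation}

\emph{Options.}
An inner interval containing $c(z)$ is \emph{stored} at $z$. Each interval is stored at
exactly one existing cell. The intervals stored at $z$ form a clique, and we number them
in the order of arrival. An \emph{option} for $z$ is a permutation $\pi$ of
$\{1,\ldots,k\}$, which gives the color $\pi(i)$ to the $i$-th of them.

A \emph{context} $\beta$ for $z$ is a choice of an option for each ancestor of $z$.
It colors all intervals that meet $J(z)$ and are not inner. The context is
\emph{feasible} if this coloring extends to a proper $k$-coloring of all present intervals
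that meet $J(z)$. An option $\pi$ is \emph{viable} if some such extension agrees with
$\pi$. A feasible context has a viable option, and an option that stops being viable
never becomes viable again. If $\pi$ is viable, then $(\beta,\pi)$ is feasible for both
children, and any extensions for the two children combine into an extension for $z$.

\emph{The algorithm.}
We define recursively an algorithm $\mathcal A(z,\beta)$ that maintains such an extension
for as long as $z$ exists and $\beta$ is feasible. Let $\mathrm{cost}(z,\beta)$ be its
expected number of recolorings, where the creation of $z$ counts as $m(z)$ recolorings.
If $m(z)=0$ there is nothing to do. Otherwise let $M=5m(z)/4$ and $\eta=1/D$.

For every viable option $\pi$, simulate $\mathcal A(z',(\beta,\pi))$ for the children
$z'$ of $z$. Let $\ell_t(\pi)$ be the expected cost of these simulations in the $t$-th
step after the creation of $z$. This number is determined by the input so far. Put
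\[
w_t(\pi)=\exp\Big(-\frac\eta M\sum_{\tau=1}^t\ell_\tau(\pi)\Big)
\]
if $\pi$ is viable, and $w_t(\pi)=0$ otherwise. Let $W_t=\sum_\pi w_t(\pi)$.

The algorithm holds one option and outputs the colors of its simulation. Using
independent randomness, it starts with a uniformly random viable option. In step $t$ it
keeps its option $\pi$ with probability $\rho=w_t(\pi)/w_{t-1}(\pi)$, and otherwise draws
a new one with probabilities $w_t/W_t$. This is the rule of~\cite{GVW}. By induction, the
option held after step $t$ has distribution $w_t/W_t$.

A new draw costs at most $M$ recolorings. Since $\rho\ln(1/\rho)\le1-\rho$, the expected
cost of step $t$, given $\pi$, is at most
\[
\rho\,\ell_t(\pi)+(1-\rho)M\ \le\ (1+1/\eta)\,M\,(1-\rho),
\]
where the first term is $0$ if $\pi$ is no longer viable. The expectation of $1-\rho$ is
$1-W_t/W_{t-1}\le\ln(W_{t-1}/W_t)$. Let $\pi^*$ be viable in the final step $T$.
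Summing over $t$, and using $W_0\le k!$ and $W_T\ge w_T(\pi^*)$, we obtain
\[
\mathrm{cost}(z,\beta)\ \le\ m(z)+(1+1/\eta)\,M\ln k!
+(1+\eta)\sum_{z'}\mathrm{cost}\big(z',(\beta,\pi^*)\big),
\]
where $z'$ ranges over all children that $z$ has up to step $T$.

The empty context of a root is always feasible. As $(1+\eta)^D<3$, unfolding the recursion
bounds the total cost by $O(Dk\log k)\sum_zm(z)$. Now apply~\eqref{eq:cells}.
\end{proof}

\PolyThm*

\begin{proof}
Let $k_0=\lceil12\epsi^{-2}\ln n\rceil$, with $k_0=\infty$ for $\epsi=0$. If $k\le2k_0$,
use Lemma~\ref{lem:exact}. Otherwise assign each interval independently and uniformly to
one of $m=\lfloor k/k_0\rfloor$ groups, so that $k_0\le k/m\le2k_0$. Apply
Lemma~\ref{lem:exact} to each group, with a private palette of
$\lfloor(1+\epsi)k/m\rfloor$ colors.

By the Chernoff bound, a given point lies in more than $(1+\epsi)k/m$ intervals of a given
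group with probability at most $\exp(-\epsi^2k_0/3)\le n^{-4}$. It suffices to check the
$n$ left endpoints, so some group overflows with probability at most $n^{-2}$.
If this happens, we color all intervals optimally from scratch in every remaining step.
That adds $O(1)$ to the expected total cost.
\end{proof}

\appendix

\section{Open Problems}

Table~\ref{tab:summary} compares our bounds with the earlier ones.

\begin{table}[h]
\centering
\caption{Colors and recourse for graphs with clique number $k$}
\label{tab:summary}
\begin{tabular}{@{}llll@{}}
\toprule
graphs & colors & recourse & source\\
\midrule
interval & $3k-2$ & $0$ & \cite{KT}\\
chordal & $O(k\log n)$ & $0$ & \cite{Irani}\\
interval & $2k$ & $O(\log n)$ amortized & \cite{BDFPZ}\\
unit interval & $k+1$ & $O(k^2)$ per update & \cite{BDFPZ}\\
\addlinespace
chordal & $(1+\epsi)k+1$ & $O_\epsi(1)$ amortized & Theorem~\ref{thm:main}\\
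lengths in $[1,\sigma]$ & $\lceil(1+\epsi)k\rceil$ & $O_\epsi(\sigma^2)$ per update &
Theorem~\ref{thm:short}\\
interval & $(1+\epsi)k$ & $O(\epsi^{-2}\log^5n)$ amortized & Theorem~\ref{thm:poly}\\
\bottomrule
\end{tabular}
\end{table}

Our analysis needs the input to be independent of the coloring, and we do not know whether
Theorem~\ref{thm:main} has a deterministic counterpart. It would also be useful to have a
polynomial-time algorithm that is given only the graph.
Lastly, Theorems~\ref{thm:main} and~\ref{thm:poly} suggest that both of their advantages
can be had at once.

\begin{conjecture}
Chordal graphs can be colored online with $(1+\epsi)\omega+1$ colors and amortized recourse
polynomial in $1/\epsi$.
\end{conjecture}

\end{document}
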